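\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.125in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Hardness for Robust Subspace Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{robust subspace recovery} we receive $m$ points in $\R^n$, some of which lie in an unknown $d$-dimensional subspace, and we have to find that subspace. Hardt and Moitra gave an efficient algorithm for the case where more than a $\frac dn$ fraction of the points lie in the subspace and the data is otherwise generic. Their evidence that $\frac dn$ is optimal assumes the Small Set Expansion Hypothesis, and it uses point sets that are far from generic.

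Is $\frac dn$ still the threshold under standard assumptions, and for generic data? We prove that for every $\eps>0$ and every $C$ it is NP-hard to tell whether $m\ge Cn$ points are in general position, or whether for every $d$ some $d$-dimensional subspace holds a $\frac dn-\eps$ fraction of them. The reduction is deterministic, and starts from the recent hardness of uniform sparsest cut. By an independent argument, we show that unless $\mathrm{NP}=\mathrm{RP}$ recovery from a $(1-\eps)\frac dn$ fraction of inliers is intractable even under the exact genericity condition that the Hardt--Moitra algorithm requires. Both results hold for every constant ratio $\frac dn$.
\end{abstract}

\section{Introduction}

Fitting a low-dimensional subspace to data is easy when every point fits. When some of the points are arbitrary, one can still look for the subspace that contains the most points, but the obvious way to find it takes exponential time. The amount of corruption that an \emph{efficient} algorithm can survive may therefore be much smaller than what is possible statistically.

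Hardt and Moitra~\cite{HM} studied this trade-off in the following model. There are $m\ge n$ points in $\R^n$ and a hidden subspace $T$ of dimension $d$. The points in $T$ are the \emph{inliers}, and $T$ is the only source of linear dependence:

\begin{condition}[{\cite[Condition 2.1]{HM}}]\label{cond}
Among the sets of $n$ points, the linearly dependent ones are exactly those with more than $d$ inliers.
\end{condition}

They showed that under this condition $T$ can be found in polynomial time once the fraction of inliers exceeds $\frac dn$. They also showed that the Small Set Expansion Hypothesis~\cite{RS} makes the following problem hard.

\begin{definition}
In $(\eps,\delta)$-\textsc{Gap-Inlier} we are given $m$ points in $\Q^n$. We must decide whether some subspace of dimension $\delta n$ contains at least $(1-\eps)\delta m$ of the points, or no subspace of that dimension contains more than $\eps\delta m$ of them.
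\end{definition}

This lower bound leaves three things open. It depends on an unproved hypothesis, and \cite{HM} asks for hardness from standard assumptions when $d<n-1$. It covers only the values of $\delta$ that the hypothesis supplies. And its points have two nonzero coordinates each, so they are nothing like the generic inputs that the algorithm needs. We are left with the question:
\begin{center}
{\slshape ``Is $d/n$ a true computational barrier, in every dimension and for generic data?''}
\end{center}

\subsection{The Threshold for Robust Subspace Recovery}

Call a set of $m\ge n$ points in $\R^n$ \emph{in general position} if any $n$ of them are linearly independent. Our main result is that general position cannot be told apart from having a nearly critical subspace in every dimension at once.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ and every integer $C\ge1$, there is a deterministic polynomial time reduction from \textsc{3Sat} that outputs $m\ge Cn$ points in $\Q^n$ such that:
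\begin{itemize}
\item if the formula is satisfiable, then for every $d\le n$ some $d$-dimensional subspace contains at least $(\frac dn-\eps)m$ of the points;
\item if it is not, then the points are in general position.
\end{itemize}
\end{theorem}

The second guarantee is the strongest possible. For $d<n$ it says that no $d$-dimensional subspace contains even $d+1$ of the points. The first guarantee is optimal up to $\eps$. Indeed, the vector $\frac nm\one$ lies in the basis polytope of points in general position. It lies outside as soon as a $d$-dimensional subspace has more than $\frac dn m$ points, and membership can be tested in polynomial time~\cite[Section 4]{HM}.

\begin{corollary}\label{cor:gap}
For every rational $\delta\in(0,1)$ and every $\eps\in(0,\frac12)$, the problem $(\eps,\delta)$-\textsc{Gap-Inlier} is NP-hard.
\end{corollary}

This answers the question of~\cite{HM}. The proof uses one deep outside result, namely OpenAI's NP-hardness of approximating uniform sparsest cut within any constant~\cite{OAI}, in the form recorded by Bonnet~\cite{Bon}. Both are recent preprints. We state what we need as Theorem~\ref{thm:usc} and do not reprove it.

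That result only says that the sparsest cut is larger by a constant factor in one case than in the other, which is a long way from general position. To bridge the difference we attach a polynomial to each vertex of the graph, and ask the polynomials at the ends of an edge to match to high order. Our points are the evaluations of these polynomials. A sparse cut imposes few constraints, which produces a low-dimensional subspace. When no cut is sparse, a dependence among $n$ points would give a Wronskian with more roots than its degree allows.

\subsection{Uniqueness and Duality for Robust Subspace Recovery}

In the satisfiable case, the point sets of Theorem~\ref{thm:main} have many dense subspaces, and so they violate Condition~\ref{cond}. One might hope that a better algorithm could exploit the promise that $T$ is the only structure in the data. Our second result rules this out. Its proof uses neither \cite{OAI} nor the PCP theorem.

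\begin{theorem}\label{thm:unique}
Fix rational $\delta,\eps\in(0,1)$. Suppose that a randomized polynomial time algorithm is given $d$ and $m$ points in $\Q^n$ that meet Condition~\ref{cond}, and that it outputs the inliers with probability at least $2/3$ throughout one of the following regimes:
\begin{enumerate}
\item[(a)] $d=\lfloor\delta n\rfloor$, and there are at least $(1-\eps)\frac dn m$ inliers;
\item[(b)] $d=n-1$, $m\ge n/\eps$, and there are at least $(1-\eps)m$ inliers.
\end{enumerate}
Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

Part (a) is a converse to the algorithmic theorem of~\cite{HM} under that theorem's own hypothesis. The two parts come from a single matrix and its dual. We build a subspace that has one sparse vector, up to scaling, while all of its other vectors have nearly full support. The sparse vector is a dependence among the inliers in (a), and it describes the hidden hyperplane in (b).

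The instances in (a) have $m\le n/(1-\eps)$ and exactly $d+1$ inliers. We do not know how to combine the two theorems, that is, how to prove (a) for a fixed $\delta$ and all $\eps$ while also requiring $m\ge2n$.

\subsection{Related Work}

For $d=n-1$, NP-hardness just below the threshold follows from work of Khachiyan~\cite{Kha}, as observed in~\cite{HM}. Gao, Shan, Srinivas and Vijayaraghavan~\cite{GSSV} strengthened the reduction of~\cite{HM} to allow some slack in the dimension, still assuming small set expansion. Lerman and Zhang~\cite{LZ} located the phase transition of Tyler's estimator at the same threshold, and the hardness result they cite is that of~\cite{HM}. The threshold can be beaten when the points are randomly perturbed~\cite{BCPV}. Theorem~\ref{thm:unique} shows that such randomness cannot be replaced by Condition~\ref{cond} alone.

The proof of Theorem~\ref{thm:main} borrows several ideas. Matroids whose ranks are given by cuts in a graph are the classical gammoids~\cite{Mas}, and our construction can be viewed as an explicit substitute for their usual randomized representation. Counting the roots of a Wronskian is how Guruswami and Kopparty~\cite{GK} analyze subspace designs. The use of such designs in place of generic matrices comes from Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ}, and from the parallel matching algorithm of Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT}. Our padding lemma is a dual form of deterministic matroid truncation~\cite{GR,LMPS}. The Cartesian power in Section~\ref{sec:limits}, and the way we order its vertices, are those used by Bonnet~\cite{Bon} for width parameters.

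The work closest to Theorem~\ref{thm:unique} is by Bhattiprolu, Guruswami, Lee and Ren~\cite{BGLR}. They proved that the sparsest vector in a real subspace is hard to approximate within any constant. We adopt their notion of a coding gadget and their test for rank one, which goes back to Austrin and Khot~\cite{AK}. Their hardness theorem does not limit the number of sparse vectors, whereas Condition~\ref{cond} needs a single one that is far sparser than all the others. We obtain this by combining isolation~\cite{VV} with symmetric tensors of high order. Related moment constructions were used to prove gaps in matrix rank in~\cite{GRT}.

\section{A Simple Padding Lemma}\label{sec:pad}

Both reductions first produce a matrix in which any $n$ columns, or any $n$ columns of a certain kind, have full row rank. Here we show how to turn this into linear independence. We write $A_X$ for the submatrix of $A$ formed by the columns in $X$. We will meet exponentially many polynomials whose roots must be avoided, and Cauchy's bound lets us avoid them all with one number of polynomial length.

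\begin{fact}\label{fact:cauchy}
A nonzero integer polynomial whose coefficients have absolute value at most $B$ vanishes neither at $B+1$ nor at $1/(B+1)$.
\end{fact}

\begin{lemma}\label{lem:pad}
Given $M\in\Q^{n_0\times m}$ and $n$ with $n_0\le n\le m$, we can in deterministic polynomial time append $n-n_0$ rows to $M$ so that the resulting matrix $A$ has the following property. For every set $X$ of $n$ columns such that $M_X$ has rank $n_0$, the matrix $A_X$ is nonsingular.
\end{lemma}

\begin{proof}
After scaling we may assume that $M$ is integral, with entries of absolute value at most $\lambda\ge1$. Put $e=n-n_0$. Let $A(\tau)$ be obtained by appending the rows $(\tau^{ij})_{j\in[m]}$ for $i=1,\dots,e$.

Fix $X$ as in the statement. The kernel of $M_X$ has a basis $y^1,\dots,y^e$ in which the last nonzero entry of $y^l$ is a $1$ in position $j_l$, and $j_1<\dots<j_e$. The inner product of the $i$th new row with $y^l$ is a monic polynomial in $\tau$ of degree $ij_l$. Expand the determinant of the $e\times e$ matrix of these inner products. The term of a permutation $\pi$ has degree $\sum_i ij_{\pi(i)}$, and only the identity maximizes this sum. So the determinant is a nonzero polynomial, and $A_X(\tau)$ is nonsingular for all but finitely many $\tau$.

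Thus $\det A_X(\tau)$ is a nonzero integer polynomial, and its coefficients are at most $B=n!\,\lambda^n$ in absolute value. By Fact~\ref{fact:cauchy}, the choice $\tau=B+1$ works for every $X$.
\end{proof}

\section{Polynomials on a Graph}\label{sec:graph}

We now give the reduction from cuts to subspaces. A weighted graph $G$ consists of a set $V$ of $N\ge2$ vertices and rational weights $c_{uv}=c_{vu}\ge0$, with $c_{vv}=0$. For $Z\subseteq V$ let $c(Z)=\sum_{u\in Z,\,v\notin Z}c_{uv}$.

\begin{definition}
The graph $G$ is \emph{expanding} if $c(Z)\ge|Z|\,|V\setminus Z|/N$ for all $Z\subseteq V$.
\end{definition}

\begin{theorem}\label{thm:reduction}
There is a deterministic algorithm that takes $G$, an integer $C\ge1$ and $\eps\in(0,1)$, and runs in time polynomial in $C$, $1/\eps$ and the size of $G$. It outputs $m\ge Cn$ points in $\Q^n$, split into $N$ groups of equal size that are indexed by $V$, such that
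\begin{description}
\item[Completeness:] For every nonempty $S\subseteq V$, the points in the groups of $S$ span a subspace of dimension at most $\big((1+\eps)|S|+4C\,c(S)\big)\frac nN$.
\item[Soundness:] If $G$ is expanding, then the points are in general position.
\end{description}
\end{theorem}

We first replace $G$ by a regular directed multigraph. Let $a=\lceil N/\eps\rceil$. For each ordered pair $(u,v)$ put
\[
b_{uv}=\big\lceil 4Ca\cdot\min(c_{uv},N)\big\rceil
\]
arcs from $u$ to $v$. Then add loops until all vertices have the same out-degree $D\ge1$, which is polynomially bounded. Let $b(Z)$ be the number of arcs leaving $Z$. By symmetry it is also the number of arcs entering $Z$. If $G$ is expanding, then
\begin{equation}\label{eq:b}
b(Z)\ge 2Ca\cdot\min(|Z|,|V\setminus Z|)\qquad\text{for all }Z\subseteq V.
\end{equation}
To see this, note that if an edge of weight at least $N$ crosses the cut, then its arcs alone suffice. Otherwise $b(Z)\ge4Ca\cdot c(Z)$, and $c(Z)\ge\frac12\min(|Z|,|V\setminus Z|)$.

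Take an integer $s\ge(D+1)N^2$ of polynomial magnitude, and set
\[
w=as,\qquad k=Ds+w,\qquad n=wN+s,\qquad m=2CwN .
\]
Since $s\le w$ we have $m\ge Cn$. Give the $DN$ arcs $e$ and the $N$ vertices $v$ distinct labels $\alpha_e,\alpha_v\in[(D+1)N]$.

\begin{definition}
Let $\cK$ be the space of tuples $f=(f_v)_{v\in V}$ of polynomials in $\Q[z]$ of degree less than $k$ such that, for every arc $e$ from $u$ to $v$, the polynomial $g_e=2f_u-f_v$ is divisible by $(z-\alpha_e)^s$.
\end{definition}

Each arc imposes $s$ linear constraints, so $\dim\cK\ge kN-DNs=wN$. The reduction is as follows.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\small
\textbf{Algorithm 1.} \textsc{CutsToSubspaces}
\begin{enumerate}\itemsep0pt
\item Compute a basis $F^1,\dots,F^{n_0}$ of $\cK$ with integer coefficients.
\item If $n_0>n$, output $m$ copies of the first unit vector of $\Q^n$ and stop.
\item Let $M(t)$ be the $n_0\times m$ matrix with entry $F^i_v(\alpha_v+jt)$ in row $i$ and column $(v,j)\in V\times[2Cw]$.
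\item Let $\lambda\ge1$ bound the sum of the absolute values of the coefficients of each entry, viewed as a polynomial in $t$. Set $t_0=1/(n_0!\,\lambda^{n_0}+1)$.
\item Pad $M(t_0)$ to $n$ rows by Lemma~\ref{lem:pad}. Output the columns, with $(v,j)$ in group $v$.
\end{enumerate}}}
\medskip

All the numbers involved have polynomial length. The analysis rests on a standard property of Wronskians.

\begin{fact}\label{fact:wr}
Let $p_1,\dots,p_r\in\Q[z]$ be linearly independent and of degree less than $k$. Then $W=\det\big(p_j^{(i-1)}\big)_{i,j\in[r]}$ is a nonzero polynomial of degree less than $kr$. If a nonzero polynomial in the span of the $p_j$ vanishes to order at least $\mu$ at $\alpha$, then $W$ vanishes to order at least $\mu-(r-1)$ at $\alpha$.
\end{fact}

The nonvanishing of $W$ is classical. For the last statement, note that a change of basis multiplies $W$ by a nonzero constant, so we may assume that the given polynomial is $p_1$. Every entry of the first column then vanishes to the required order.

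The next lemma says that on an expanding graph, a nonzero element of $\cK$ cannot have $n$ zeros at the vertex labels, counted with multiplicity.

\begin{lemma}\label{lem:zeros}
Suppose that $G$ is expanding. Let $x_v\in\{0,\dots,2Cw\}$ satisfy $\sum_vx_v=n$. If $f\in\cK$ and each $f_v$ is divisible by $(z-\alpha_v)^{x_v}$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $Z=\{v: f_v\ne0\}$ is nonempty. Let $\mathcal F$ be the span of the polynomials $f_v$, let $r=\dim\mathcal F\le|Z|$, and let $W$ be the Wronskian of a basis of $\mathcal F$. Write $x(Z)=\sum_{v\in Z}x_v$.

\begin{claim}\label{claim:arcs}
There are at least $Dr+b(Z)$ arcs $e$ with $g_e\neq0$.
\end{claim}
\begin{proof}
Number the arcs out of each vertex from $1$ to $D$. Fix $i\in[D]$ and consider the $i$th arcs out of the vertices of $Z$. Their polynomials are the entries of $(2I-P)(f_v)_{v\in Z}$, where $P$ is a $Z\times Z$ zero-one matrix with at most one $1$ in each row. The matrix $2I-P$ is strictly diagonally dominant and hence invertible. So these polynomials span $\mathcal F$, and at least $r$ of them are nonzero. Summing over $i$ gives $Dr$ arcs that start in $Z$. In addition, each of the $b(Z)$ arcs from a vertex outside $Z$ to a vertex $v\in Z$ has $g_e=-f_v\ne0$.
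\end{proof}

\begin{claim}\label{claim:cut}
$s\,b(Z)+x(Z)\ge w|Z|+s$.
\end{claim}
\begin{proof}
If $|Z|\le N/2$, then \eqref{eq:b} gives $s\,b(Z)\ge2Cw|Z|\ge w|Z|+s$. Otherwise it gives $s\,b(Z)\ge2Cw|V\setminus Z|\ge x(V\setminus Z)$. In that case the left side of the claim is at least $n=wN+s$.
\end{proof}

Now apply Fact~\ref{fact:wr} to the nonzero $g_e$ at $\alpha_e$, and to the nonzero $f_v$ at $\alpha_v$. These are at most $(D+1)N$ distinct labels, and we lose $r-1<N$ roots at each. By the two claims and the choice of $s$,
\[
\deg W\ \ge\ s\big(Dr+b(Z)\big)+x(Z)-(D+1)N^2\ \ge\ sDr+w|Z|\ \ge\ kr .
\]
This contradicts $\deg W<kr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We analyze Algorithm 1.

\paragraph{Completeness.}
If the algorithm stops at step 2, then the span has dimension $1\le n/N$ and we are done. Otherwise consider the tuples $f\in\cK$ with $f_v=0$ for all $v\in S$. They have $k(N-|S|)$ coefficients. The only arcs that constrain them are the $D(N-|S|)$ arcs that start outside $S$ and the $b(S)$ arcs that leave $S$. Hence they form a space of dimension at least $w(N-|S|)-s\,b(S)$.

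Write such an $f$ in the basis $F^1,\dots,F^{n_0}$, and extend its coordinate vector by zeros to length $n$. The result is orthogonal to every point in the groups of $S$. So those points span a subspace of dimension at most
\[
n-w(N-|S|)+s\,b(S)=w|S|+s\big(1+b(S)\big).
\]
Rounding adds at most one arc per pair, so $1+b(S)\le4Ca\cdot c(S)+|S|N$. The bound follows from $sa=w$, $sN\le\eps w$ and $w\le n/N$.

\paragraph{Soundness.}
Suppose that $G$ is expanding. Lemma~\ref{lem:zeros} exhibits $n$ linear functionals on $\cK$ with no common nonzero solution. So $n_0\le n$, and the algorithm does not stop at step 2.

Fix a set $X$ of $n$ columns, and let $x_v$ of them lie in group $v$, say $(v,j_1),\dots,(v,j_{x_v})$. For $t\ne0$, invertible column operations turn these columns of $M(t)$ into the divided differences
\[
F^i_v[\alpha_v+j_1t,\dots,\alpha_v+j_lt],\qquad l=1,\dots,x_v .
\]
These are polynomials in $t$, and at $t=0$ they equal $(F^i_v)^{(l-1)}(\alpha_v)/(l-1)!$. A dependence among the rows of the resulting matrix at $t=0$ would be a nonzero $f\in\cK$ in which each $f_v$ is divisible by $(z-\alpha_v)^{x_v}$. Lemma~\ref{lem:zeros} forbids this. It follows that $M_X(t)$ has rank $n_0$ for all but finitely many $t$.

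Some $n_0\times n_0$ minor of $M_X(t)$ is therefore a nonzero integer polynomial. Its coefficients are bounded by $n_0!\,\lambda^{n_0}$, so by Fact~\ref{fact:cauchy} it does not vanish at $t_0$. Lemma~\ref{lem:pad} now shows that the $n$ output points indexed by $X$ are linearly independent.
\end{proof}

\section{Limits in Every Dimension}\label{sec:limits}

Here we prove Theorem~\ref{thm:main}. Our starting point is the following balanced form of the hardness of sparsest cut. Bonnet derives it from Sections 8.2--8.4 of~\cite{OAI}.

\begin{theorem}[{\cite{OAI}, as stated in \cite[Lemma 3]{Bon}}]\label{thm:usc}
Let $\eta=1/40000$. For each fixed integer $h\ge1$ there is a polynomial time reduction from \textsc{3Sat} to graphs with $N\ge2$ vertices and nonnegative rational weights, with the following guarantees. If the formula is satisfiable, some cut of weight at most $1$ has at least $\eta N$ vertices on each side. If it is not, every cut $Z$ has weight at least $h|Z|\,|V\setminus Z|/N^2$.
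\end{theorem}

Multiply all weights by $N/h$ and put $\gamma=1/(\eta h)$, which we can make as small as we like. An unsatisfiable formula now yields an expanding graph. A satisfiable one yields a set $S$ with
\begin{equation}\label{eq:yes}
\eta N\le|S|\le N/2\qquad\text{and}\qquad c(S)\le\gamma|S| .
\end{equation}

Theorem~\ref{thm:reduction} turns $S$ into a dense subspace of one particular dimension. To reach all dimensions we pass to the Cartesian power $G^R$. Its vertex set is $V^R$. Two tuples that differ in exactly one coordinate, where they have the entries $u$ and $v$, are joined with weight $c_{uv}$. The first part of the next lemma is known~\cite{Bonsma}, and the second is close to \cite[Lemma 4]{Bon}.

\begin{lemma}\label{lem:power}
If $G$ is expanding, then so is $G^R$. If $G$ has a set $S$ satisfying \eqref{eq:yes}, then $G^R$ has a chain of sets $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_{2^R}=V^R$ such that, for all $j\ge1$,
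\[
|Z_j\setminus Z_{j-1}|\le(1-\eta)^RN^R\qquad\text{and}\qquad c(Z_j)\le\gamma N^R .
\]
\end{lemma}

\begin{proof}
A graph is expanding exactly when $c(Z)/N\ge\mathrm{Var}(\one_Z)$ for all $Z$, with the variance taken over a uniform vertex. Let $Z\subseteq V^R$, and apply this to each copy of $G$ obtained by fixing all coordinates but one. Writing $\mathrm{Var}_i$ for the variance over coordinate $i$, we get
\[
\frac{c(Z)}{N^R}\ \ge\ \sum_{i=1}^R\mathbb{E}\big[\mathrm{Var}_i(\one_Z)\big]\ \ge\ \mathrm{Var}(\one_Z),
\]
where the last step is the Efron--Stein inequality.

For the second part let $\mu=|S|/N$. The \emph{pattern} of a tuple is the string in $\{0,1\}^R$ that records which of its coordinates lie in $S$. Let $Z_j$ consist of the tuples whose pattern is among the first $j$ strings in lexicographic order. As $\mu\le\frac12$, a given pattern occurs in at most a $(1-\mu)^R\le(1-\eta)^R$ fraction of the tuples.

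An edge in direction $i$ can leave $Z_j$ only if it crosses $S$ in coordinate $i$, and the first $i-1$ bits of its pattern agree with those of the $j$th string. Therefore
\[
\frac{c(Z_j)}{N^R}\le\sum_{i\ge1}(1-\mu)^{i-1}\,\frac{c(S)}N=\frac{c(S)}{|S|}\le\gamma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps_0=\eps/3$. Choose $h$ so that $4C\gamma\le\eps_0$, and choose a constant $R$ with $(1-\eta)^R\le\eps_0$. Run the algorithm of Theorem~\ref{thm:reduction} on $G^R$ with the parameters $C$ and $\eps_0$. If the formula is unsatisfiable, then $G^R$ is expanding and the points are in general position.

Suppose that the formula is satisfiable. We may assume that $\frac dn>\eps$. Take the first set $Z_j$ of the chain whose density $\rho=|Z_j|/N^R$ is at least $\frac dn-\eps$. Then $\rho\le\frac dn-2\eps_0$. The groups of $Z_j$ hold $\rho m$ points, and these span a subspace of dimension at most
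\[
\big((1+\eps_0)\rho+4C\gamma\big)n\le(\rho+2\eps_0)n\le d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Apply Theorem~\ref{thm:main} with error $\eps\delta$ and with $C=\lceil1/\eps\rceil$. Since $s$ divides $n$, we can choose $s$ so that $\delta n$ is an integer. In the satisfiable case some subspace of dimension $\delta n$ holds $(1-\eps)\delta m$ points. In the other case every such subspace holds at most $\delta n\le\eps\delta m$ points.
\end{proof}

\section{A Unique Sparse Vector}\label{sec:sparse}

We turn to Theorem~\ref{thm:unique}. This part is independent of Sections~\ref{sec:graph} and~\ref{sec:limits}, and we reuse some of their letters. We reduce from \textsc{Exact Cover}~\cite{Karp}. The input is a zero-one matrix $E$ with $N$ columns, none of them zero, and the task is to decide whether $Ex=\one$ for some $x\in\{0,1\}^N$. The \emph{weight} of a vector or tensor is its number of nonzero entries. The goal of this section is the following statement.

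\begin{theorem}\label{thm:sparse}
Fix rational $\kappa,\xi>0$ with $2\xi<\kappa\le1-5\xi$. There is a randomized polynomial time algorithm that maps $E$ to a subspace $\cD\subseteq\Q^m$ with $m\ge1/\xi$ and $\dim\cD\le\xi m$. If $E$ has an exact cover, then with inverse polynomial probability there is a vector $y^\circ\in\cD$, with support $L$, such that
\begin{enumerate}
\item $(\kappa-2\xi)m\le|L|\le(\kappa+2\xi)m$;
\item every vector in $\cD$ that is not a multiple of $y^\circ$ has fewer than $3\xi m$ zeros;
\item an exact cover can be computed in polynomial time from $L$ and the algorithm's random choices.
\end{enumerate}
\end{theorem}

\subsection{The Gadget}

We need a subspace with many Boolean vectors of nearly minimum weight, in which independent vectors have large joint support. Such gadgets were first built in~\cite{BGLR}, from random sign matrices and Littlewood--Offord theory. We allow larger entries, which makes the proof short. We use Micciancio's probabilistic version of Sauer's lemma.

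\begin{theorem}[{\cite{Mic}, as stated in \cite[Theorem 2.7]{BP}}]\label{thm:sauer}
Let $\zeta>0$, and let $Y\subseteq\{0,1\}^p$ be a set of vectors of weight $h$ with $|Y|\ge h!\,p^{24N\sqrt h/\zeta}$. Let $\Pi\in\{0,1\}^{N\times p}$ have independent entries, each equal to $1$ with probability $1/(4hN)$. Then $\{0,1\}^N\subseteq\Pi(Y)$ with probability at least $1-\zeta$.
\end{theorem}

\begin{lemma}\label{lem:gadget}
Fix an integer $t\ge2$. In randomized time polynomial in $N$ we can construct integers $g\le h\le p$ with $h^t\le2g^t$, a subspace $\cC_0\subseteq\Q^p$ and a matrix $\Pi\in\{0,1\}^{N\times p}$, such that with probability at least $1/2$:
\begin{enumerate}
\item[(i)] for $r=1,2$, every $r$-dimensional subspace of $\cC_0$ has support of size at least $rg$;
\item[(ii)] every $x\in\{0,1\}^N$ equals $\Pi y$ for some $y\in\cC_0\cap\{0,1\}^p$ of weight $h$.
\end{enumerate}
\end{lemma}

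\begin{proof}
Let $\ell=10t$, and set
\[
h=(240\ell^2N)^2,\qquad g=(1-5/\ell)h,\qquad q=h^\ell,\qquad p=q^\ell,\qquad k=(\ell-2)h .
\]
Bernoulli's inequality gives $(g/h)^t\ge1/2$. Choose a uniform matrix $H\in\{0,\dots,q-1\}^{k\times p}$ and a uniform vector $y^*\in\{0,1\}^p$ of weight $h$. Let $\sigma=Hy^*$ and $\cC_0=\{y: Hy\in\mathrm{span}(\sigma)\}$. Choose $\Pi$ as in Theorem~\ref{thm:sauer}.

For (i), fix $y^*$. If (i) fails for $r$, then for some set $U$ of $rg-1$ coordinates the matrix $[H_U\mid\sigma]$ has a kernel of dimension at least $r$. When we reveal its columns from left to right, at least $r$ of them must lie in the span of the earlier ones. That span has dimension at most $2h$, so it contains at most $q^{2h}$ points of any translate of $\{0,\dots,q-1\}^k$. A uniform point of such a translate thus falls in the span with probability at most $q^{2h-k}=q^{-(\ell-4)h}$.

Suppose first that $U$ misses some $j$ in the support of $y^*$. Given all columns of $H$ except the $j$th, the vector $\sigma$ is uniform on a translate of $\{0,\dots,q-1\}^k$. So the estimate applies to every column of $[H_U\mid\sigma]$, and $U$ fails with probability at most $(2h)^rq^{-r(\ell-4)h}$. There are at most $p^{rg}=q^{r(\ell-5)h}$ sets $U$, for a total of $(2h)^rq^{-rh}$.

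Suppose instead that $U$ contains the support of $y^*$. Then $r=2$, and there are at most $p^{2g-h}\le p^g$ such sets. Failure requires that some column of $H_U$ lie in the span of the earlier ones, so these sets contribute at most $2hq^{-h}$. Altogether (i) fails with probability less than $1/10$.

For (ii), fix $H$, and let $Y\subseteq\cC_0$ be the set of Boolean vectors $y$ of weight $h$ with $Hy=\sigma$. There are at least $(p/h)^h=h^{(\ell^2-1)h}$ choices of $y^*$, and at most $(hq)^k=h^{(\ell^2-\ell-2)h}$ values of $\sigma$. Hence $|Y|<h^{2h}$ with probability at most $h^{(1-\ell)h}<1/10$. Since $p^{240N\sqrt h}=h^h$, in the remaining case Theorem~\ref{thm:sauer} applies with $\zeta=1/10$.
\end{proof}

\subsection{Isolation}

Next we add the exact cover equations, together with one random equation in the manner of Valiant and Vazirani~\cite{VV}. Choose $\nu\in[p+1]$, then $\rho\in\{0,\dots,2^\nu-1\}^p$ and $\beta\in\{0,\dots,h2^\nu-1\}$, all uniformly. Let
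\[
\cC=\Big\{y\in\cC_0:\ h\,E\Pi y=\big(\textstyle\sum_iy_i\big)\one\ \text{ and }\ h\langle\rho,y\rangle=\beta\sum_iy_i\Big\}.
\]
A \emph{witness} is a Boolean vector of weight $h$ in $\cC$. If $y$ is a witness, then $\Pi y$ is a nonnegative integer solution of $Ex=\one$. As $E$ has no zero column, $\Pi y$ is an exact cover.

\begin{claim}\label{claim:iso}
If $E$ has an exact cover and (ii) holds, then with probability at least $\frac1{8h(p+1)}$ there is exactly one witness.
\end{claim}

\begin{proof}
Let $Y_0$ be the set of Boolean $y\in\cC_0$ of weight $h$ with $E\Pi y=\one$. It is nonempty by (ii). With probability at least $1/(p+1)$ we have $2|Y_0|\le2^\nu\le4|Y_0|$, so assume this.

A given $y\in Y_0$ is a witness with probability $1/(h2^\nu)$, and conditioned on this event $\rho$ is still uniform. Any other $y'\in Y_0$ then has $\langle\rho,y'\rangle=\langle\rho,y\rangle$ with probability at most $2^{-\nu}$. So $y$ is the only witness with probability at least $1/(2h2^\nu)$. These events are disjoint for different $y$, and their total probability is at least $1/(8h)$.
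\end{proof}

\subsection{Symmetric Tensors}

A unique witness $y$ is not enough, because $\cC$ may contain other vectors of about the same weight. We remove them by passing to tensors. An ordinary tensor power would keep the gap between the lightest and the second lightest vector bounded. We show that in the symmetric power this gap grows with the order.

\begin{definition}
For $j\ge1$, let $\cT_j$ be the space of symmetric tensors $\Lambda\in\cC^{\otimes j}$ that, if $j\ge2$, also satisfy
\begin{equation}\label{eq:bool}
h\,\Lambda_{i,i,I}=\sum_{i'\in[p]}\Lambda_{i,i',I}\qquad\text{for all }i\in[p]\text{ and }I\in[p]^{j-2}.
\end{equation}
\end{definition}

For constant $j$, a basis of $\cT_j$ can be computed in polynomial time. If $y$ is a witness, then $y^{\otimes j}\in\cT_j$. If $\Lambda\in\cT_j$ and $j\ge2$, then by symmetry each slice $\Lambda_i=(\Lambda_{i,I})_{I\in[p]^{j-1}}$ lies in $\cT_{j-1}$.

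\begin{lemma}\label{lem:tensor}
Suppose that (i) holds and that $y$ is the only witness. Then every nonzero $\Lambda\in\cT_j$ has weight at least $g^j$. If $\Lambda$ is not a multiple of $y^{\otimes j}$, then it has weight at least $jg^j$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$ both statements follow from (i). Let $j\ge2$. For every linear functional $\varphi$ on tensors of order $j-1$, the vector $(\varphi(\Lambda_i))_{i\in[p]}$ lies in $\cC$. If $\Lambda\ne0$, then one of these vectors is nonzero. So at least $g$ slices are nonzero, and the first statement follows.

Now suppose that $\Lambda$ is not a multiple of $y^{\otimes j}$. We claim that its slices span a space of dimension at least two. If not, then by symmetry $\Lambda$ is a nonzero multiple of $z^{\otimes j}$ for some nonzero $z\in\cC$. Equation~\eqref{eq:bool} gives $z_i^2=z_iz_0$ for all $i$, where $z_0=\frac1h\sum_iz_i$. Thus $z_0\ne0$, and $z/z_0$ is a Boolean vector of weight $h$ in $\cC$. It must equal $y$, which is a contradiction.

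The vectors $(\varphi(\Lambda_i))_i$ therefore form a subspace of $\cC$ of dimension at least two. By (i), at least $2g$ slices are nonzero. Moreover, some slice is not a multiple of $y^{\otimes(j-1)}$. Choose $\varphi$ to vanish on $y^{\otimes(j-1)}$ but not on that slice. By (i) again, at least $g$ slices are not multiples of $y^{\otimes(j-1)}$. Count $g$ slices of this kind and $g$ further nonzero slices. By induction the weight of $\Lambda$ is at least
\[
g\cdot(j-1)g^{j-1}+g\cdot g^{j-1}=jg^j. \qedhere
\]
\end{proof}

It remains to convert this multiplicative gap into nearly full support.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Choose a constant $t\ge2$ with $(1-\kappa+\xi)^{t/2}\le\xi$, and construct $\cT_t$ as above. Suppose that $E$ has an exact cover. By Lemma~\ref{lem:gadget} and Claim~\ref{claim:iso}, the hypotheses of Lemma~\ref{lem:tensor} hold with inverse polynomial probability, so assume that they do. Then $y^{\otimes t}$ has weight $\omega=h^t$, and every tensor in $\cT_t$ that is not a multiple of it has weight at least $tg^t\ge t\omega/2$.

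Let $P=p^t$, and identify the positions of a tensor with $\{0,\dots,P-1\}$. Pick a rational $\theta\in(0,1)$ such that $(1-\theta)^\omega$ is within $\xi$ of $1-\kappa$. Draw $m_0=\lceil(P+2)/\xi^2\rceil$ sets of positions $R_1,\dots,R_{m_0}$, including each position in each set independently with probability $\theta$. We apply Hoeffding's inequality and a union bound over all $2^P$ sets of positions $U$. With probability at least $1/2$, for every $U$ the fraction of the $R_l$ that miss $U$ is within $\xi$ of $(1-\theta)^{|U|}$. Assume this as well.

Let $m_1=\lceil P/\xi\rceil$ and $m=m_0m_1$. Let $\cD$ be the image of $\cT_t$ under the linear map
\[
\Phi(\Lambda)=\Big(\sum_{I\in R_l}\Lambda_I\,\tau^I\Big)_{l\in[m_0],\ \tau\in[m_1]} .
\]
Then $\dim\cD\le P\le\xi m$. Put $y^\circ=\Phi(y^{\otimes t})$. Since $y^{\otimes t}$ is nonnegative, the entry $(l,\tau)$ of $y^\circ$ is nonzero exactly when $R_l$ meets the support of $y^{\otimes t}$. This proves the first property.

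If $\Lambda$ is not a multiple of $y^{\otimes t}$, then at most a $(1-\kappa+\xi)^{t/2}+\xi\le2\xi$ fraction of the $R_l$ miss its support. Each of the other sets gives a nonzero polynomial in $\tau$ with fewer than $P\le\xi m_1$ roots. So $\Phi(\Lambda)$ has fewer than $3\xi m$ zeros, which proves the second property.

Finally, $|L|\le(1-3\xi)m$. Hence the tensors $\Lambda\in\cT_t$ for which $\Phi(\Lambda)$ vanishes outside $L$ are exactly the multiples of $y^{\otimes t}$. Given $L$ we find one by linear algebra, read off $y$ from its diagonal, and output $\Pi y$.
\end{proof}

\section{A Matching Lower Bound}

We can now prove Theorem~\ref{thm:unique}, by padding a basis of $\cD$ and then taking the dual.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For part (b), which does not involve $\delta$, set $\delta=\eps$. Apply Theorem~\ref{thm:sparse} with $\kappa=(1-\eps/2)\delta$ and $\xi=\eps\delta/12$. Suppose that $E$ has an exact cover and that the three properties hold. We try all values of $|L|$, so we may assume that it is known. Set
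\[
d=|L|-1,\qquad n=\lceil d/\delta\rceil,\qquad n'=m-n .
\]
Then $d=\lfloor\delta n\rfloor$. Also $n/m$ is within $3\xi/\delta=\eps/4$ of $1-\eps/2$, and so
\begin{equation}\label{eq:range}
3\xi m\le\eps m/4\le n'\le\eps m .
\end{equation}
Let the rows of $M$ be a basis of $\cD$. Pad $M$ to a matrix $B$ with $n'$ rows by Lemma~\ref{lem:pad}.

\begin{claim}\label{claim:B}
A set $Y$ of $n'$ columns of $B$ is linearly dependent if and only if $Y\cap L=\emptyset$.
\end{claim}
\begin{proof}
If $Y$ misses $L$, then $y^\circ$ is a nontrivial combination of the rows of $B$ that vanishes on $Y$. If $Y$ meets $L$, then no nonzero multiple of $y^\circ$ vanishes on $Y$. By \eqref{eq:range}, no other nonzero vector of $\cD$ has as many as $n'$ zeros. So $M_Y$ has full row rank, and $B_Y$ is nonsingular by Lemma~\ref{lem:pad}.
\end{proof}

\paragraph{Hyperplanes.}
The combination of rows that gives $y^\circ$ defines a hyperplane of $\R^{n'}$, which contains exactly the columns of $B$ outside $L$. Claim~\ref{claim:B} says that the columns of $B$ meet Condition~\ref{cond} for this hyperplane. There are $m-|L|\ge(1-\delta)m=(1-\eps)m$ inliers, and $m\ge n'/\eps$. This is an instance of regime (b), and its inliers determine $L$.

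\paragraph{Subspaces of dimension $\lfloor\delta n\rfloor$.}
By Claim~\ref{claim:B}, the matrix $B$ has rank $n'$. Let the rows of $A\in\Q^{n\times m}$ be a basis of $\ker B$, so that $\ker A$ is the row space of $B$. A set $X$ of $n$ columns of $A$ is dependent exactly when a nonzero vector in the row space of $B$ vanishes on the $n'$ columns outside $X$. By Claim~\ref{claim:B}, this happens if and only if $L\subseteq X$.

As $m>n$, any set of at most $n$ columns of $A$ that does not contain $L$ extends to a set of $n$ columns that does not contain $L$, and is therefore independent. On the other hand $Ay^\circ=0$. So the $d+1$ columns in $L$ span a subspace $T$ of dimension $d$, and no other column lies in $T$. Hence the columns of $A$ meet Condition~\ref{cond} with inlier set $L$. By \eqref{eq:range} we have $n\ge(1-\eps)m$, and so $|L|>d\ge(1-\eps)\frac dn m$. This is an instance of regime (a).

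\medskip
In either regime, the assumed algorithm recovers $L$, and with it an exact cover, with inverse polynomial probability. We repeat the whole procedure polynomially many times, stopping any run that exceeds its time bound. We accept only after finding a vector $x\in\{0,1\}^N$ and checking that $Ex=\one$. This places \textsc{Exact Cover} in RP.
\end{proof}

\end{document}
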